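# Partial comodules as subspaces: a short proof of the Hu–Vercruysse theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Vercruysse proved that geometric partial comodules over a coalgebra over a field satisfy a fundamental theorem and form a complete and cocomplete category, which is oplax monoidal when the coalgebra is a bialgebra. We prove these statements by elementary linear algebra. One cancellation identity turns the pushout axioms into conditions on a subspace of a cofree comodule. Limits, colimits and tensor products are then given by formulas.

## 1. The theorem and its history

We prove the following main theorem of Hu and Vercruysse [HV]. Definitions are recalled in §2, and $U$ denotes the forgetful functor.

**Theorem.** Let $H$ be a coalgebra over a field $k$.

**(a)** (Fundamental theorem.) Every element of a quasi partial $H$-comodule lies in a finite-dimensional quasi partial subcomodule. The same holds with "lax" or "geometric" in place of "quasi".

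**(b)** The categories of quasi, lax and geometric partial $H$-comodules are complete and cocomplete and have generators. The functor $U$ preserves colimits.

**(c)** If $H$ is a bialgebra, the geometric partial comodules, with the tensor products of [HV], form an oplax monoidal category, and $U$ is monoidal.

In the numbering of the revised arXiv version of [HV], see Theorem 2.27 for (a), Theorem 2.22 and Corollaries 2.28–2.29 for (b), and Theorem 3.9 for (c). The two corollaries are stated there for the geometric case. Cocompleteness is also proved there over more general base categories, and §6 covers this. The Hopf–Galois theory that [HV] develops as an application is not treated here.

### Previous proofs

The original proof runs as follows.

- Part (a) uses a five-part analysis of iterated pushouts of subobjects (Proposition 2.25) and a calculation with structure constants.
- Completeness is deduced from cocompleteness, well-copoweredness and the existence of a generator, by a form of the adjoint functor theorem. This gives no formula for limits.
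- Part (c) uses a pushout lemma of Johnstone, a reflection obtained from (b), and a theorem transferring oplax structures along adjunctions.

The closest later work I know is by Saracco and Vercruysse. They gave a criterion for a geometric partial comodule to be induced from a universal ordinary comodule, its *globalization*, which they construct as an equalizer. They also described the globalizable objects by "minimal proper covers" [SV1, Theorems 3.5 and 3.11]. They then showed that the criterion always holds for flat coalgebras in abelian monoidal categories [SV2].

Granting these theorems, the geometric case of (a) can be reduced to the classical fundamental theorem of comodules. They do not cover the quasi case, since a partial comodule induced from an ordinary one is always geometric.

### What is new

The contribution is a direct proof of (a)–(c) that uses none of the results just listed. Coassociativity of partial coactions is handled once, in the few lines of Lemma 2, for all three kinds of partial comodule. After that, (a), (c) and the existence of limits and colimits are independent of one another.

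The proof also gives the following, which I have not found in the literature:

- a description of all quasi partial comodules by subspaces;
- the equality "lax = geometric" over a field;
- formulas for limits, for the geometric reflection and for the tensor products of [HV];
- a second tensor product that makes geometric partial comodules an ordinary monoidal category.

Two ideas are borrowed. The geometric case of Lemma 2 is in substance the field case of the theorem of [SV2], and our space $Y^\circ$ is the equalizer of [SV1]. For that case only the short proof is claimed. Cancellation by the counit already occurs within the proofs of [HV, 2.25 and 2.27].

## 2. Definitions

### Ordinary comodules

For a vector space $X$ and a linear map $f$, put
$$FX=X\otimes H,\qquad Ff=f\otimes H,\qquad \delta=X\otimes\Delta,\qquad e=X\otimes\varepsilon:FX\to X .$$
Then $(FX,\delta)$ is a comodule, $Ff$ is colinear, $e\circ Ff=f\circ e$, and
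$$(e\otimes H)\delta=\mathrm{id}_{FX}.\tag{1}$$

The word *subcomodule*, used alone, has its ordinary meaning. Over a field, sums and intersections of subcomodules are subcomodules, as are their images and preimages under colinear maps. So a subspace $Y\subseteq FX$ lies in a smallest subcomodule $\langle Y\rangle$ and contains a largest subcomodule $Y^\circ$. Explicitly,
$$Y^\circ=\delta^{-1}(Y\otimes H).\tag{2}$$
Indeed, the right side is a subcomodule because $\delta:FX\to FFX$ is colinear. It lies in $Y$ by the counit law, and it contains every subcomodule lying in $Y$.

We also need the classical fact that every element $w$ of a comodule lies in a finite-dimensional subcomodule. To see it, write $\delta w=\sum w_i\otimes h_i$ with the $h_i$ linearly independent. The span of the $w_i$ contains $w=\sum\varepsilon(h_i)w_i$. It is a subcomodule because $\sum\delta w_i\otimes h_i=\sum w_i\otimes\Delta h_i$.

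### Partial comodules

A *datum* is a diagram of linear maps
$$X\xrightarrow{\ \rho\ }P\xleftarrow{\ \pi\ }FX$$
with $\pi$ surjective. The space $P$ is written $X\bullet H$ in [HV].

A *morphism* of data is a linear map $f:X\to X'$ for which there is a linear map $g:P\to P'$, necessarily unique, with $g\pi=\pi'\circ Ff$ and $g\rho=\rho'f$. It exhibits a *partial subcomodule* if $f$ and $g$ are injective.

Put $K=\ker\pi$ and consider the two maps
$$a=\rho\otimes H,\qquad b=(\pi\otimes H)\delta\qquad\text{from }FX\text{ to }P\otimes H.$$
The axioms of [HV, Definition 2.2] involve the pushouts of $\pi$ along $e$, $a$ and $b$. Since $\pi$ is surjective, these are
$$X\bullet k=X/eK,\qquad (X\bullet H)\bullet H=(P\otimes H)/aK,\qquad X\bullet(H\bullet H)=(P\otimes H)/bK .$$
The pushout of the last two under $P\otimes H$ is $\Theta=(P\otimes H)/(aK+bK)$. If $\rho x=\pi y$, the two iterated coactions of $x$ in $\Theta$ are the classes of $ay$ and $by$. The counit and coassociativity axioms therefore read:

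**(C)** There is a linear map $r:P\to X$ with $r\pi=e$ and $r\rho=\mathrm{id}_X$.

**(A)** $ay-by\in aK+bK$ for every $y\in\pi^{-1}(\rho X)$.

A datum satisfying (C) and (A) is a *quasi* partial comodule. It is *lax* if moreover $bK\subseteq aK$, so that the comparison map $X\bullet(H\bullet H)\to(X\bullet H)\bullet H$ exists. It is *geometric* if this map is also invertible, that is, if $bK=aK$.

## 3. Partial comodules are subspaces

A *pair* $(X,Y)$ is a vector space $X$ with a subspace $Y\subseteq FX$ such that $eY=X$. A morphism of pairs is a linear map $f:X\to X'$ with $Ff(Y)\subseteq Y'$.

**Lemma 1.** Setting $Y=\pi^{-1}(\rho X)$ gives an equivalence from the category of data satisfying (C) to the category of pairs. Moreover,
$$Y=\ker(\pi-\rho e),\qquad K=Y\cap\ker e.\tag{3}$$

*Proof.* If $\pi y=\rho x$, applying $r$ gives $x=ey$. This proves (3). It also gives $eY=X$, since $\pi$ is surjective.

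Conversely, given a pair, put $K=Y\cap\ker e$, let $\pi:FX\to FX/K$ be the projection, and define $\rho(ey)=\pi y$ for $y\in Y$. This datum satisfies (C), with $r$ induced by $e$, and $\pi^{-1}(\rho X)=Y+K=Y$.

A morphism of data satisfies $\pi'Ff(Y)=g\rho X\subseteq\rho'X'$, so $Ff(Y)\subseteq Y'$. Conversely, if $Ff(Y)\subseteq Y'$, then $Ff(K)\subseteq K'$ by (3). So $Ff$ induces a map $g:P\to P'$, and for $y\in Y$ we have
$$g\rho(ey)=g\pi y=\pi'Ff(y)=\rho'f(ey).\qquad\square$$

**Lemma 2.** A pair $(X,Y)$ is quasi if and only if $eY^\circ=X$. It is lax if and only if it is geometric, if and only if $Y$ is a subcomodule of $FX$.

*Proof.* By (1), $b-a=((\pi-\rho e)\otimes H)\delta$. Hence $\ker(b-a)=Y^\circ$ by (2) and (3). By (C) and (1), the map $r\otimes H$ is a left inverse of both $a$ and $b$. Therefore, for $u,v\in FX$,
$$\boxed{\,au=bv\iff u=v\in Y^\circ.\,}\tag{4}$$

Axiom (A) says that for each $y\in Y$ there are $u,v\in K$ with $a(y+u)=b(y+v)$. By (4), this means $Y=Y^\circ+K$. That is equivalent to $eY^\circ=X$, since $e:Y\to X$ is surjective with kernel $K$.

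By (4) again, $bK\subseteq aK$ holds if and only if $K\subseteq Y^\circ$, and then $aK=bK$. So "lax" and "geometric" both mean that $Y=Y^\circ+K$ and $K\subseteq Y^\circ$, that is, $Y=Y^\circ$. $\square$

From now on we work with pairs and need not treat the lax case separately. We use the following consequence twice.

**(R)** Let $L$ be a vector space and let $W\subseteq V\subseteq FL$ be subspaces, with $W$ a subcomodule. Then
$$\bigl(eW,\ V\cap F(eW)\bigr)$$
is a quasi pair. It is geometric if $V$ is a subcomodule.

Indeed, (1) gives $W=(e\otimes H)\delta W\subseteq F(eW)$. So $V\cap F(eW)$ contains the subcomodule $W$, which maps onto $eW$, and Lemma 2 applies.

## 4. Proof of (a) and (b)

**The fundamental theorem.** Let $(X,Y)$ be quasi and let $x\in X$. Write $x=ew$ with $w\in Y^\circ$, and choose a finite-dimensional subcomodule $W\subseteq Y^\circ$ containing $w$. Then $X'=eW$ is finite-dimensional and contains $x$.

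By (R), the pair $(X',Y\cap FX')$ is quasi, and it is geometric if $(X,Y)$ is. By (3), its kernel is $K'=K\cap FX'$. Hence $FX'/K'\to FX/K$ is injective, and we have a partial subcomodule. This proves (a).

For (b), let $(X_i,Y_i)$ be a small diagram of quasi pairs.

**Colimits.** Let $j_i:X_i\to X$ be the colimit in vector spaces, and put
$$Y=\sum_i Fj_i(Y_i).$$
The subcomodule $\sum_iFj_i(Y_i^\circ)\subseteq Y$ maps onto $\sum_i j_iX_i=X$, so $(X,Y)$ is quasi. If every $Y_i$ is a subcomodule, so is $Y$. A linear map $f$ from $X$ to another pair is a morphism exactly when every $fj_i$ is. Thus $(X,Y)$ is the colimit, and $U$ preserves it.

**Limits.** Let $p_i:L\to X_i$ be the limit in vector spaces, and put
$$V=\bigcap_i(Fp_i)^{-1}(Y_i),\qquad X=eV^\circ,\qquad Y=V\cap FX.$$
By (R), the pair $(X,Y)$ is quasi. If every $Y_i$ is a subcomodule, then so is $V$, and we get the geometric pair $(eV,V)$. The $p_i$ restrict to a cone of morphisms from $(X,Y)$.

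Any cone from a quasi pair $(Z,S)$ induces a unique linear map $f:Z\to L$, and $Ff(S)\subseteq V$. The subcomodule $Ff(S^\circ)$ then lies in $V^\circ$, so
$$fZ=f(eS^\circ)=e\,Ff(S^\circ)\subseteq X.$$
Hence $Ff(S)\subseteq V\cap FX=Y$, and $f$ is a morphism into $(X,Y)$. Thus $(X,Y)$ is the limit.

**Generator.** In each category, take the coproduct of all objects whose underlying space is some $k^n$. These objects form a set. By (a), two distinct parallel morphisms differ on a finite-dimensional partial subcomodule, which is isomorphic to one of the summands. Extending its inclusion by zero on the other summands gives a morphism that separates them. This proves (b). $\square$

## 5. Proof of (c)

Let $H$ be a bialgebra. We suppress the associativity and unit isomorphisms of vector spaces.

An *oplax monoidal structure* [L, §3.1] consists of functors $[X_1,\dots,X_n]$ for $n\ge0$ and natural maps
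$$\iota:[X]\to X,\qquad \gamma:[X_1,\dots,X_n]\to[Z_1,\dots,Z_m].$$
There is one map $\gamma$ for each division of the list into $m$ consecutive, possibly empty, blocks, and $Z_j$ is the bracket of the $j$-th block. The axioms require the coassociativity and counit diagrams formed from these maps to commute.

In [HV], the bracket is obtained by taking a tensor product of data and then its *geometric reflection*, the universal morphism to a geometric partial comodule. We compute both steps.

**The reflection.** The reflection of a pair $(X,Y)$ is the identity map
$$(X,Y)\to(X,\langle Y\rangle).$$
Indeed, let $f:(X,Y)\to(X',Y')$ have geometric target. Then $(Ff)^{-1}(Y')$ is a subcomodule containing $Y$, so it contains $\langle Y\rangle$.

**The tensor product of data.** Consider the associative multiplication
$$FX\otimes FX'\to F(X\otimes X'),\qquad (x\otimes h)(x'\otimes h')=x\otimes x'\otimes hh'.$$
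It is surjective and satisfies $e(uu')=eu\otimes eu'$. A product of subspaces will mean the span of the products of their elements.

The tensor product of two data is defined in [HV, §3.2] by pushing out $\pi\otimes\pi'$ along this multiplication. For two pairs, its kernel and coaction are therefore
$$K''=K\cdot FX'+FX\cdot K',\qquad \rho''(ey\otimes ey')=\pi''(yy')\quad(y\in Y,\ y'\in Y').$$
It satisfies (C) because $e$ is multiplicative, and its subspace is $YY'+K''$.

Write $F_i=FX_i$. By induction, the tensor product of $n$ pairs, in any bracketing, is $(X_1\otimes\dots\otimes X_n,\,T)$ with
$$T=T(X_1,\dots,X_n)=Y_1\cdots Y_n+\sum_{i=1}^nF_1\cdots F_{i-1}K_iF_{i+1}\cdots F_n,\tag{5}$$
where the sum over $i$ is the kernel. For $n=0$ we read $T=k1\subseteq H$, which gives the unit object of [HV]. The tensor products of geometric pairs are thus
$$[X_1,\dots,X_n]=\bigl(X_1\otimes\dots\otimes X_n,\ \langle T\rangle\bigr).$$
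They are functorial, since morphisms preserve each $Y_i$, $K_i$ and $F_i$.

**The oplax structure.** We have $[X]=X$, so we take $\iota=\mathrm{id}$. We claim that the identity of $X_1\otimes\dots\otimes X_n$ also serves as $\gamma$. It suffices to check that
$$T(X_1,\dots,X_n)\subseteq T(Z_1,\dots,Z_m).$$
Group the factors of each term of (5) into blocks.

- In $Y_1\cdots Y_n$, the $j$-th block contributes a subspace of $Y_{Z_j}$.
- In $F_1\cdots K_i\cdots F_n$, the block containing $i$, say the $j$-th, contributes a subspace of $Y_{Z_j}\cap\ker e=K_{Z_j}$. Every other block $l$ contributes a subspace of $FZ_l$.

In both cases the term lies in $T(Z_1,\dots,Z_m)$, which proves the claim.

The functor $U$ is faithful, sends brackets to ordinary tensor products, and sends $\gamma$ and $\iota$ to identities. So all naturality and coherence diagrams commute, and $U$ is strict monoidal.

Finally, these are the structure maps of [HV]. Those are built from the associativity and unit maps of data and from the unit and counit of the reflection, all of which are identities on the underlying spaces. This proves (c). $\square$

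## 6. Colimits over other base categories

Data and partial comodules make sense in any monoidal category $\mathcal C$ with pushouts. One takes $\pi$ to be an epimorphism and uses the pushouts named in §2. Cocompleteness is the one part of the Theorem that [HV] also proves beyond vector spaces. Their argument is already short, and we include it without claiming novelty.

**Proposition.** Suppose that $-\otimes H$ preserves colimits and that $\mathcal C$ has colimits of a given shape. Then so do the categories of quasi, lax and geometric partial comodules, and $U$ preserves these colimits.

*Proof.* Take the termwise colimit of the diagrams $X_i\to P_i\leftarrow X_i\otimes H$. It has the form $X\to P\leftarrow X\otimes H$. Its right arrow is a colimit of epimorphisms, hence an epimorphism. So this is a datum, and it is the colimit among data.

The objects and maps in the axioms are built functorially from a datum using $-\otimes H$ and pushouts. They are therefore the colimits of the corresponding objects and maps for the $X_i$.

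Each axiom says that two such maps are equal or that one is invertible. In particular, "lax" asks that $(X\bullet H)\bullet H\to\Theta$ be invertible, and "geometric" asks this also of $X\bullet(H\bullet H)\to\Theta$. Both equality and invertibility pass to colimits. $\square$

## 7. Two by-products

Let $H$ be a bialgebra over $k$. Since $\Delta$ is multiplicative, the product of subcomodules of $FX$ and $FX'$ is a subcomodule of $F(X\otimes X')$.

**Tensor products of quasi partial comodules.** For quasi pairs, the space $T$ in (5) contains the subcomodule $Y_1^\circ\cdots Y_n^\circ$, which maps onto $X_1\otimes\dots\otimes X_n$. By Lemma 2, quasi pairs are closed under the associative tensor product of data. The argument of §5, with $T$ in place of $\langle T\rangle$, supplies an oplax unit. This recovers, over a field, the monoidal structure with oplax unit of [HV, Theorem 3.8].

**An ordinary monoidal structure.** For geometric pairs, put
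$$(X,Y)\boxtimes(X',Y')=(X\otimes X',\,YY').$$
This is geometric by Lemma 2. It is functorial and associative, with unit $I=(k,k1)$. So geometric partial comodules form a monoidal category under $\boxtimes$, and $U$ is strict monoidal. On ordinary comodules, where $Y$ is the image of the coaction, $\boxtimes$ is the usual tensor product.

This product differs from the one in (c). Take $H=k[t]$ with $t$ primitive, and $X=(k,\,k+kt)$. Then $K=kt$, so (5) gives $[X,I]=(k,H)\not\cong X$, whereas $X\boxtimes I=X$.
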